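# A short proof of the Garoufalidis–Lê asymptotic expansion of the colored Jones polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Lê proved that, for every knot and all small complex $z$, the values $J_{K,n}(e^{z/n})$ of the colored Jones polynomials have an asymptotic expansion to all orders in $1/n$, with leading term $1/\Delta_K(e^z)$. Their proof uses Habiro's cyclotomic expansion to control cancellations. We show that no cancellation is needed: for small $z$, the $R$-matrix sum defining $J_{K,n}$ is dominated in absolute value by a geometric series. The full theorem follows from Cauchy's inequality and one determinant identity, with an explicit disc and an explicit error term.

## 1. Introduction

Let $J_{K,n}(q)$ be the Jones polynomial of a knot $K$ colored by the $n$-dimensional irreducible representation of $\mathfrak{sl}_2$, normalized to be $1$ for the unknot. Let $\Delta=\Delta_K$ be the Alexander polynomial, normalized by $\Delta(t^{-1})=\Delta(t)$ and $\Delta(1)=1$. The main theorem of Garoufalidis and Lê is the following.

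**Theorem A** ([GL, Theorems 1.3 and 1.6]). *For every knot $K$ there are an open neighborhood $U$ of $0\in\mathbb C$ and Laurent polynomials $P_p\in\mathbb Q[t^{\pm1}]$, with $P_0=1$, such that for every $N\ge0$*

$$
\lim_{n\to\infty}\Big(\frac nz\Big)^N\left(J_{K,n}(e^{z/n})-\sum_{p=0}^{N-1}\frac{P_p(e^z)}{\Delta(e^z)^{2p+1}}\Big(\frac zn\Big)^p\right)=\frac{P_N(e^z)}{\Delta(e^z)^{2N+1}}
$$

*uniformly on compact subsets of $U$. In particular, $J_{K,n}(e^{z/n})\to1/\Delta(e^z)$ on $U$.*

### Previous work

The weaker statement in which each Taylor coefficient in $z$ converges separately was known earlier. For $N=0$ it is the Melvin–Morton–Rozansky conjecture, proved by Bar-Natan and Garoufalidis [BG]. For all $N$ it is Rozansky's rationality theorem [Ro]. Other state-sum treatments of this formal theory include [LW], [HL], and recently [GW] and [Na]. Analytic convergence has been proved from special formulas for the figure-eight knot [Mu] and for torus knots [HM].

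For general knots, the only proof of Theorem A that I know of is the one in [GL]. It has four stages.

1. Expand $J_{K,n}$ by Habiro's cyclotomic expansion, whose coefficients are Laurent polynomials by a deep integrality theorem [Ha].
2. Bound the degree of $J_{K,n}$, and bound its $\ell^1$-norm using the $R$-matrix state sum.
3. Transfer these bounds to Habiro's coefficients, using an inversion formula, an argument of Boyd, and the growth rate of the partition function.
4. Estimate the derivatives of the cyclotomic summands, and combine the result with Montel's theorem and the theorems of [BG] and [Ro].

### What is new

We prove the following quantitative form of Theorem A.

**Theorem B.** *Let the knot $K$ be the closure of a braid with $c\ge1$ crossings. Then $\Delta(e^z)\ne0$ for $|z|\le1/(30c)$, and there are $P_p\in\mathbb Q[t^{\pm1}]$, with $P_0=1$, such that*

$$
\left|J_{K,n}(e^{z/n})-\sum_{p=0}^{N-1}\frac{P_p(e^z)}{\Delta(e^z)^{2p+1}}\Big(\frac zn\Big)^p\right|\le 3\,(N+1)!\,\Big(\frac{45\,c\,|z|}{n}\Big)^N \tag{1}
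$$

*for all $n\ge1$, $N\ge0$ and $|z|\le1/(30c)$.*

Every knot is such a closure. To deduce Theorem A, apply (1) with $N+1$ in place of $N$ and divide by $|z/n|^N$.

The new step is Lemma 2. It says that the states whose largest label is $k$ have total absolute weight at most $2\cdot3^{-k}$. The reason is that each such weight contains at least $k$ factors of size $O(|z|)$. The $\ell^1$ estimate in [GL] bounds each of these factors by $2$, which loses this smallness.

The proof uses no cyclotomic expansion, degree bounds for $J_{K,n}$, partition estimates or normal families. It also does not assume the theorems of [BG] and [Ro]; their coefficientwise statements above follow from (1). Its only inputs from knot theory are the $R$-matrix definition of $J_{K,n}$ and the Burau formula for $\Delta$.

Several ingredients are borrowed. The observations in Lemma 1 are familiar from the formal theory; see [Ro], [HL, §1.1] and [Na, §3]. Section 5 follows Rozansky's idea of differentiating a deformed Burau determinant, which is also used in [GW]. That argument becomes shorter here, because convergence is already known and rules out a pole at $t=1$ automatically.

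## 2. Two standard formulas

Let $K$ be the closure of a braid $\beta$ with $m$ strands, $c\geq 1$ crossings and writhe $w$. Put
$$\nu=(w-m+1)/2.$$
The permutation of $\beta$ is an $m$-cycle. Hence $m-1\le c$, and $\nu$ is an integer with $|\nu|\le c$.

### The state sum

The crossings cut the closed braid diagram into edges. The *base edge* is the edge containing the arc that closes the first strand.

A *state* $s$ is a labeling of the edges by nonnegative integers such that the base edge has label $0$ and, at each crossing, the labels change along the orientation by

$$
a\longmapsto a-l\ \ \text{on the overpass},\qquad b\longmapsto b+l\ \ \text{on the underpass},
$$

for some integer $l\ge0$. We call $l$ the *jump* at the crossing. Write $\mathbf l=(l_1,\dots,l_c)$ for the jumps of $s$, and $|\mathbf l|=\sum_i l_i$. Let $d(s)$ be the sum of the labels on the $m$ closing arcs.

A positive crossing has weight

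$$
\omega(a,b,l;t,q)=\binom al_{q^{-1}}\cdot t^b q^{-b(a-l+1)}\cdot\prod_{j=b+1}^{b+l}(1-tq^{-j}), \tag{2}
$$

and a negative crossing has weight $\omega(a,b,l;t^{-1},q^{-1})$. Here

$$
\binom al_q=\prod_{j=1}^l\frac{1-q^{a-l+j}}{1-q^j}
$$

is the Gaussian binomial coefficient. It is a polynomial in $q$ of degree $l(a-l)$, with nonnegative coefficients whose sum is $\binom al$.

From now on $t=e^z$ and $q=e^h$, where $z$ and $h$ are independent complex variables. If the $i$-th crossing has sign $\varepsilon_i$ and incoming labels $a_i,b_i$, the weight of $s$ is the entire function

$$
W_s(z,h)=(t/q)^\nu\,q^{d(s)}\prod_{i=1}^c\omega(a_i,b_i,l_i;t^{\varepsilon_i},q^{\varepsilon_i}).
$$

The $R$-matrix definition of the colored Jones polynomial is

$$
J_{K,n}(e^h)=\sum_{s:\ \text{all labels}\,<\,n}W_s(nh,h). \tag{3}
$$

This is the partial quantum trace of $\beta$, with the first strand left open and carrying the highest weight vector. The weights (2) are the entries of the twisted braiding $\check{\mathfrak b}_\pm$ in [HL, §1.1], whose variable $q^{n-1}$ is our $t/q$. The prefactor $(t/q)^\nu q^{d(s)}$ collects the scalar factors of the braiding, the framing correction and the weights of the closing arcs. See also [Ro, §2]. The opposite convention for $q$ replaces $K$ by its mirror image, which does not affect the theorems.

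### The Burau formula

The unreduced Burau representation sends $\sigma_j^{\pm1}$ to the $m\times m$ matrix that differs from the identity by having the block $C(t)^{\pm1}$ in positions $j,j+1$, where

$$
C(t)=\begin{pmatrix}1-t&t\\1&0\end{pmatrix},\qquad C(t)^{-1}=\begin{pmatrix}0&1\\t^{-1}&1-t^{-1}\end{pmatrix}.
$$

Let $B'$ be the Burau matrix of $\beta$ with its first row and column deleted. Then

$$
\Delta(t)=t^{-\nu}\det(I-B'). \tag{4}
$$

For this classical formula with its exact normalization, see [KS] and [Ka, Theorem 2]. In [Ka] the last row and column are deleted, and the factor is $t^{(1-m-w)/2}$. Reversing the order of the basis turns $C(t)$ into $C(t^{-1})^{-1}$, so (4) is that formula for the reflected braid, evaluated at $t^{-1}$.

## 3. Domination by a geometric series

Let $S_k$ be the finite set of states whose largest label is $k$.

**Lemma 1.**

(a) *The label of each edge is a fixed linear form in $\mathbf l$. In particular, $\mathbf l$ determines the state.*

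(b) *If $s\in S_k$, then $|\mathbf l|\ge k$.*

(c) *If $s\in S_k$ and $k\ge n\geq 1$, then $W_s(nh,h)=0$.*

*Proof.* Walk once along the knot, starting on the base edge with label $0$. This visits every edge. The label rises by $l_i$ when we pass under crossing $i$, and falls by $l_i$ when we pass over it. Each of these happens exactly once. This proves (a) and (b).

For (c), consider the first time the label becomes at least $n$. This happens at an underpass with $b<n\le b+l$. The weight of that crossing contains the factor $1-(tq^{-n})^{\pm1}$, which vanishes when $z=nh$. ∎

Put
$$r=\frac1{30c},\qquad \rho_k=\frac r{k+1}.$$

**Lemma 2.** *If $|z|\le r$, $|h|\le\rho_k$ and $1\le X\le9$, then*

$$
\sum_{s\in S_k}X^{|\mathbf l|}\,|W_s(z,h)|\le2\,(X/3)^k.
$$

*Proof.* Let $s\in S_k$. At a crossing of either sign we have $a\le k$ and $b+l\le k$. The three factors of the weight (2) are therefore bounded in modulus as follows.

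- The Gaussian binomial has degree at most $k^2$, so it is at most $\binom kl e^{rk}$.
- The monomial is at most $e^{2rk}$.
- For $j\le k$ we have $|1-e^{\pm(z-jh)}|\le e^{2r}-1\le3r$, so the last product is at most $(3r)^l$.

Since $|\nu|\le c$ and $d(s)\le ck$, the prefactor of $W_s$ is at most $e^{3rc}$. As $3rc=1/10$, we obtain

$$
|W_s(z,h)|\le e^{(k+1)/10}\prod_{i=1}^c\binom k{l_i}(3r)^{l_i}.
$$

By Lemma 1(b), $X^{|\mathbf l|}\le(X/9)^k\,9^{|\mathbf l|}$. By Lemma 1(a), we may bound the sum over $S_k$ by the sum over all $\mathbf l\in\{0,\dots,k\}^c$. The binomial theorem gives

$$
\sum_{s\in S_k}X^{|\mathbf l|}|W_s(z,h)|\le\Big(\frac X9\Big)^k e^{(k+1)/10}(1+27r)^{ck}\le e^{1/10}\Big(\frac{eX}9\Big)^k\le2\Big(\frac X3\Big)^k,
$$

where we used $27rc=9/10$. ∎

## 4. The asymptotic expansion

Group the states by their largest label, and expand in $h$:

$$
G_k(z,h)=\sum_{s\in S_k}W_s(z,h)=\sum_{p\ge0}g_{k,p}(z)\,h^p.
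$$

By Lemma 1(c), $G_k(z,z/n)=0$ for $k\ge n$. So (3) reads

$$
J_{K,n}(e^{z/n})=\sum_{k\ge0}G_k(z,z/n). \tag{5}
$$

Let $|z|\le r$, and put $M_k=2\cdot3^{-k}$. Lemma 2 with $X=1$ gives $|G_k(z,h)|\le M_k$ for $|h|\le\rho_k$. Cauchy's inequality then gives $|g_{k,p}(z)|\le M_k\rho_k^{-p}$. Hence

$$
R_p(z)=\sum_{k\ge0}g_{k,p}(z)
$$

converges uniformly on $|z|\le r$, and is continuous there.

Fix $z$, $k$ and $N$, and consider the inequality

$$
\Big|G_k(z,h)-\sum_{p<N}g_{k,p}(z)h^p\Big|\le(N+1)\,M_k\Big(\frac{|h|}{\rho_k}\Big)^N. \tag{6}
$$

It holds whenever $|h|\ge\rho_k$ and $|G_k(z,h)|\le M_k$, because each of the $N+1$ terms on the left is then at most $M_k(|h|/\rho_k)^N$. In particular, it holds on the circle $|h|=\rho_k$. The Taylor remainder divided by $h^N$ is entire, so the maximum principle extends (6) to the disc $|h|\le\rho_k$.

It follows that (6) holds at $h=z/n$ for every $n\ge1$. Indeed, if $|z/n|>\rho_k$, then $k\ge n$ and so $G_k(z,z/n)=0$.

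Now sum (6) over $k$. Since $(k+1)^N\le N!\binom{k+N}N$, we have

$$
\sum_{k\ge0}M_k(k+1)^N\le2\,N!\,(1-\tfrac13)^{-N-1}=3\,N!\,(\tfrac32)^N.
$$

Together with (5), this gives

$$
\Big|J_{K,n}(e^{z/n})-\sum_{p<N}R_p(z)\Big(\frac zn\Big)^p\Big|\le3\,(N+1)!\,\Big(\frac{45\,c\,|z|}n\Big)^N. \tag{7}
$$

This completes the analytic part of the proof. One could now quote Rozansky's theorem to identify the $R_p$, as is done in [GL]. We identify them directly instead.

## 5. The coefficients

Let $0<|z|\le r$, so that $t\ne1$. Put $A=\mathbb Q[t^{\pm1},(1-t)^{-1}]$. This ring is stable under $t\mapsto t^{-1}$.

**Lemma 3.** *There are polynomials $Q_p\in A[l_1,\dots,l_c]$ of degree at most $2p$, with $Q_0=1$, such that for every state $s$, as power series in $h$,*

$$
W_s(z,h)=W_s(z,0)\sum_{p\ge0}Q_p(\mathbf l)\,h^p.
$$

*Proof.* The series

$$
E(u)=\frac{1-e^{-u}}u,\qquad F(u)=\frac{1-te^{-u}}{1-t}
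$$

lie in $1+uA[[u]]$, so their logarithms lie in $uA[[u]]$. By (2),

$$
\log\frac{\omega(a,b,l;t,e^h)}{\omega(a,b,l;t,1)}=-b(a-l+1)h+\sum_{j=a-l+1}^a\log E(jh)-\sum_{j=1}^l\log E(jh)+\sum_{j=b+1}^{b+l}\log F(jh).
$$

The power sum $1^p+\dots+y^p$ is a polynomial in $y$ of degree $p+1$. Hence, for $p\ge1$, the coefficient of $h^p$ on the right is a polynomial over $A$ in $a,b,l$ of degree at most $p+1$. The same holds at a negative crossing, by substituting $(t^{-1},-h)$ for $(t,h)$. The prefactor of $W_s$ contributes $(d(s)-\nu)h$ to the logarithm.

By Lemma 1(a), it follows that

$$
\log\frac{W_s(z,h)}{W_s(z,0)}=\sum_{p\ge1}\varphi_p(\mathbf l)\,h^p,
$$

where $\varphi_p\in A[l_1,\dots,l_c]$ is independent of $s$ and has degree at most $p+1\le2p$. Exponentiating proves the lemma. ∎

Next we mark the jumps by variables $x=(x_1,\dots,x_c)$, and set

$$
Z(x)=\sum_sW_s(z,0)\,x_1^{l_1}\cdots x_c^{l_c}=t^\nu\sum_s\prod_{i=1}^c\binom{a_i}{l_i}t^{\varepsilon_ib_i}\big(x_i(1-t^{\varepsilon_i})\big)^{l_i}. \tag{8}
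$$

The sum runs over all states. By Lemma 2 with $X=2$, it converges absolutely when all $|x_i|\le2$.

**Lemma 4.** *There is $D\in\mathbb Z[t^{\pm1}][x_1,\dots,x_c]$ such that $D(1,\dots,1)=\Delta(t)$, and $D(x)Z(x)=1$ when all $|x_i|\le2$.*

*Proof.* Encode the labels $(n_1,\dots,n_m)$ at a horizontal level of the braid by the monomial $y_1^{n_1}\cdots y_m^{n_m}$. At crossing $i$, let $u$ and $v$ be the variables of the positions where the overpass and the underpass enter, respectively. The linear substitution

$$
u\mapsto v+x_i(1-t^{\varepsilon_i})\,u,\qquad v\mapsto t^{\varepsilon_i}u \tag{9}
$$

sends $u^av^b$ to

$$
\sum_{l=0}^a\binom al t^{\varepsilon_ib}\big(x_i(1-t^{\varepsilon_i})\big)^l\,v^{a-l}u^{b+l}.
$$

The two strands exchange positions, so this reproduces both the rule for states and the crossing weights in (8).

Let $B(x)$ be the $m\times m$ matrix of the composite of the substitutions (9) along the braid. Let $B'(x)$ be obtained by deleting its first row and column. The states with $d(s)=d$ contribute to $t^{-\nu}Z(x)$ the sum of the diagonal coefficients of the composite substitution on the monomials of degree $d$ in $y_2,\dots,y_m$. Setting $y_1=0$ does not change these coefficients, so their sum is $\operatorname{tr}\operatorname{Sym}^dB'(x)$.

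Every square matrix $M$ satisfies MacMahon's identity of power series in $\lambda$,

$$
\det(I-\lambda M)\sum_{d\ge0}\lambda^d\operatorname{tr}\operatorname{Sym}^dM=1,
$$

as one sees by making $M$ triangular. For $M=B'(x)$ the series converges absolutely at $\lambda=1$, because (8) does. Thus $D(x)Z(x)=1$ with

$$
D(x)=t^{-\nu}\det(I-B'(x)).
$$

When $x_i=1$, the matrix of (9) is $C(t)^{\varepsilon_i}$. So $D(1,\dots,1)=\Delta(t)$ by (4). ∎

**Proof of Theorem B.** Lemma 4 and $\Delta(1)=1$ show that $\Delta(e^z)\ne0$ for $|z|\le r$.

Let $0<|z|\le r$. The power series (8) may be differentiated termwise at $x=(1,\dots,1)$. Lemmas 3 and 4 therefore give

$$
R_p(z)=\sum_sQ_p(\mathbf l)\,W_s(z,0)=Q_p\Big(x_1\frac\partial{\partial x_1},\dots,x_c\frac\partial{\partial x_c}\Big)\frac1{D(x)}\,\bigg|_{x=(1,\dots,1)}.
$$

The operator has order at most $2p$, and each differentiation raises the power of $D$ in the denominator by at most one. Hence

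$$
R_p(z)=\frac{P_p(e^z)}{\Delta(e^z)^{2p+1}} \tag{10}
$$

for some $P_p\in A$ independent of $z$, with $P_0=1$.

By Section 4, $R_p$ is continuous at $z=0$. So $P_p$ has no pole at $t=1$, which means that $P_p\in\mathbb Q[t^{\pm1}]$. By continuity, (10) also holds at $z=0$. Substituting (10) into (7) gives (1). ∎

## 6. Two remarks

**The trefoil.** For $\beta=\sigma_1^3$, the set $S_k$ consists of one state, with $\mathbf l=(0,k,0)$. We find

$$
G_k=q^{-1}t^{k+1}\prod_{j=1}^k(1-tq^{-j}),\qquad D(x)=t^{-1}-x_2(1-t).
$$

At $t=q^2$, the sum $G_0+G_1=q+q^3-q^4$ is the Jones polynomial. Also $D(1,1,1)=t^{-1}-1+t=\Delta(t)$. On these states $Q_1=-1+\frac t{1-t}\binom{k+1}2$, which gives $P_1=1-\Delta^2$. The pole of $Q_1$ at $t=1$ disappears from $P_1$, as the proof predicts.

**The size of the disc.** The radius $1/(30c)$ is optimal up to the constant. For odd $c\ge3$, the closure of $\sigma_1^c$ satisfies $\Delta(e^{\pi i/c})=0$. For this knot, Theorem A cannot hold on a disc about $0$ of radius greater than $\pi/c$.

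## References

[BG] D. Bar-Natan and S. Garoufalidis, *On the Melvin–Morton–Rozansky conjecture*, Invent. Math. 125 (1996), 103–133.

[GL] S. Garoufalidis and T. T. Q. Lê, *Asymptotics of the colored Jones function of a knot*, Geom. Topol. 15 (2011), 2135–2180; arXiv:math/0508100.

[GW] S. Garoufalidis and C. Wheeler, *A lift of the colored Jones polynomial of a knot*, arXiv:2603.01619.

[Ha] K. Habiro, *A unified Witten–Reshetikhin–Turaev invariant for integral homology spheres*, Invent. Math. 171 (2008), 1–81.

[HL] V. Huynh and T. T. Q. Lê, *On the colored Jones polynomial and the Kashaev invariant*, arXiv:math/0503296.

[HM] K. Hikami and H. Murakami, *Representations and the colored Jones polynomial of a torus knot*, arXiv:1001.2680.

[Ka] R. Kashaev, *The Alexander polynomial as a universal invariant*, arXiv:2007.11036.

[KS] L. H. Kauffman and H. Saleur, *Free fermions and the Alexander–Conway polynomial*, Comm. Math. Phys. 141 (1991), 293–327.

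[LW] X.-S. Lin and Z. Wang, *Random walk on knot diagrams, colored Jones polynomial and Ihara–Selberg zeta function*, arXiv:math/9812039.

[Mu] H. Murakami, *The colored Jones polynomials and the Alexander polynomial of the figure-eight knot*, arXiv:math/0502428.

[Na] A. Nagasaka, *A semiclassical limit of large-colour state sums for semisimple Lie algebras*, arXiv:2610.10269.

[Ro] L. Rozansky, *The universal R-matrix, Burau representation, and the Melvin–Morton expansion of the colored Jones polynomial*, Adv. Math. 134 (1998), 1–31; arXiv:q-alg/9604005.
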